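\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}

\begin{document}

\title{\Large\bf A comparison proof of the tail asymptotics for the maximum of a critical branching L\'{e}vy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the all-time maximum of a critical branching L\'{e}vy process whose offspring law has tail $\sum_{k\ge n}p_k\sim\kappa n^{-\alpha}$, $\alpha\in(1,2)$. Hou, Jiang, Ren and Song found the limit of $x^{2/(\alpha-1)}\P(M\ge x)$ when the motion is centered and has a moment of order greater than $2\alpha/(\alpha-1)$. We give a short, elementary and self-contained proof of their theorem. After conditioning on the first branching event, we trap $\P(M\ge x)$ between translates of two power functions. No Feynman--Kac formula, overshoot estimate or scaling limit is used.
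\end{abstract}

\medskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60J80; 60G51

\medskip
\noindent\textbf{Keywords and Phrases:} Branching L\'{e}vy process, critical branching, maximal displacement, comparison principle.

\section{Introduction and notation}

\subsection{Introduction}

In a branching random walk, each particle is replaced after one unit of time by $k$ children with probability $p_k$, and each child takes an independent random step from the position of its parent. If $\sum_k kp_k=1$ and $p_1<1$, the family of a single ancestor at the origin is finite, and one asks how far to the right it reaches. For centered integer steps with variance $\eta^2$ and a moment of order $4+\varepsilon$, and an offspring law with variance $\sigma^2$ and a third moment, Lalley and Shao \cite{LS15} showed that the rightmost position $M$ satisfies
\begin{equation}\label{LS}
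\lim_{x\to\infty}x^2\,\P(M\ge x)=\frac{6\eta^2}{\sigma^2}.
\end{equation}

We work with the continuous-time version of this model. Let $(\xi_t,\Pi_x)$ be a real L\'{e}vy process, where $\Pi_x$ denotes both the law and the expectation when $\xi_0=x$. Under $\P$, one particle starts at $0$. Every particle moves like $\xi$ during an exponential lifetime of rate $\beta>0$, and then leaves $k$ children at its final position with probability $p_k$. All lifetimes, displacement processes and offspring numbers are independent, and $\sum_k kp_k=1$. Writing $N_t$ for the population at time $t$ and $X_u(t)$ for the position of $u\in N_t$, we put
\[
M:=\sup_{t\ge0}\sup_{u\in N_t}X_u(t).
\]
For Brownian motion, the analogue of \eqref{LS} is due to Sawyer and Fleischman \cite{SF79}. Hou, Jiang, Ren and Song \cite{HJRS} treated centered L\'{e}vy motions and offspring laws of infinite variance, and it is their theorem that we reprove. For motions that are heavy-tailed or not centered, see \cite{LS16,Profeta}.

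The proof in \cite{HJRS} follows the method of \cite{LS15}. The function $v(x)=\P(M\ge x)$ is represented by a Feynman--Kac formula, and subsequential limits of $v(x+yv(x)^{-(\alpha-1)/2})/v(x)$ are extracted. An overshoot estimate and an invariance principle show that these limits solve a boundary value problem. A last argument recovers the asymptotics of $v$ from those of the ratio.

There are several later proofs of related results in discrete time. Zhang \cite{Zhang} refined the method of \cite{LS15} to cover stable branching and steps with a moment of order $2\alpha/(\alpha-1)$. Leh\'{e}ricy \cite{Lehericy} extended it to general reproduction laws of finite variance. Aurillard and Mourichoux \cite{AM} obtained the tail for all offspring laws in a stable domain of attraction by a different route, based on Marzouk's scaling limit for discrete snakes \cite{Marzouk}. Hou and Zhu \cite{HZ} dealt with walks in $\R^d$, using Donsker's theorem and exit measures of super-Brownian motion. Each of these arguments passes through a continuum limit. The one given here does not.

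\subsection{Main result}

Our standing assumptions are that, for some $\alpha\in(1,2)$ and $\kappa\in(0,\infty)$,
\begin{equation}\label{offspring}
\lim_{n\to\infty}n^\alpha\sum_{k=n}^\infty p_k=\kappa,
\end{equation}
and that
\begin{equation}\label{centered}
\Pi_0(\xi_1)=0,\qquad \eta^2:=\Pi_0(\xi_1^2)\in(0,\infty).
\end{equation}
We write $y^+:=\max\{y,0\}$.

\begin{thrm}\label{thm}
If
\begin{equation}\label{moment}
\Pi_0\Big((\xi_1^+)^{\frac{2\alpha}{\alpha-1}}\Big)<\infty,
\end{equation}
then
\begin{equation}\label{main}
\lim_{x\to\infty}x^{\frac{2}{\alpha-1}}\,\P(M\ge x)=c_*:=\left(\frac{(\alpha+1)\eta^2}{\beta\kappa(\alpha-1)\Gamma(2-\alpha)}\right)^{\frac1{\alpha-1}}.
\end{equation}
\end{thrm}

This contains \cite[Theorem 1.1]{HJRS}, where it is assumed that $\Pi_0(|\xi_1|^r)<\infty$ for some $r>2\alpha/(\alpha-1)$. We state \eqref{moment} because it is all that the argument uses; for random walks, the endpoint exponent already appears in \cite{Zhang}.

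Throughout the paper,
\[
\gamma:=\frac{2}{\alpha-1},\qquad \rho:=\frac{2\alpha}{\alpha-1},\qquad \lambda:=\frac{\kappa\Gamma(2-\alpha)}{\alpha-1},
\]
so that
\begin{equation}\label{constants}
\rho=\gamma+2=\alpha\gamma,\qquad \lambda c_*^{\alpha-1}=\frac{\gamma(\gamma+1)\eta^2}{2\beta}.
\end{equation}

The plan of the proof is as follows. Up to a negligible error, $v$ solves a nonlinear convolution equation. By Taylor's formula, $cx^{-\gamma}$ is a subsolution for large $x$ if $c<c_*$, and a supersolution if $c>c_*$. To compare it with $v$, we need the two functions to be ordered on the remaining half-line, where Taylor's formula says nothing. The key observation is that this can be arranged by translating $v$, which changes neither the equation nor the limit in \eqref{main}.

The convolution equation and the function $Q$ below are also the starting point of \cite{LS15}, and power solutions of the associated differential equation appear in \cite{SF79,LS15,HJRS}. Comparison with sub- and supersolutions is a classical technique; see, for example, \cite{Weinberger} for monotone recursions and \cite{DIP} for hitting probabilities of super-Brownian motion. Our contribution is to apply it, with the translation just described, directly to the equation for $v$.

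\section{Preliminaries}

\subsection{The initial particle}

Let $\mathbf e$ be the lifetime of the initial particle and $L$ its number of children. We realize its path under $\P$ as the initial segment of a copy of $\xi$ started at $0$, independent of $(\mathbf e,L)$, and set
\[
Y:=\xi_{\mathbf e},\qquad S:=\sup_{0\le t\le \mathbf e}\xi_t\ \ge Y^+ .
\]
Almost surely $\xi$ does not jump at time $\mathbf e$. Hence $Y$ is the birthplace of the children, and $S$ is the supremum of the positions of the initial particle.

\begin{lemma}\label{lem-moments}
We have $\E(Y)=0$, $\E(Y^2)=\eta^2/\beta$ and $\E(S^\rho)<\infty$. In particular, $x^\rho\,\P(S\ge x)\to0$ as $x\to\infty$.
\end{lemma}
\textbf{Proof:} The first two claims follow by conditioning on $\mathbf e$. The process $\xi^+$ is a submartingale, and $\xi_n^+\le\sum_{j=1}^n(\xi_j-\xi_{j-1})^+$ for every integer $n\ge1$. By the inequalities of Doob and Minkowski,
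\[
\Big\|\sup_{0\le t\le n}\xi_t\Big\|_\rho\le\frac{\rho}{\rho-1}\|\xi_n^+\|_\rho\le\frac{\rho\, n}{\rho-1}\|\xi_1^+\|_\rho .
\]
Conditioning on $\mathbf e$ and taking $n=\lceil\mathbf e\rceil$, we see from \eqref{moment} that $\E(S^\rho)$ is at most a constant times $\E(\lceil \mathbf e\rceil^\rho)<\infty$.
\hfill$\Box$

\medskip
The branching enters only through the function
\[
Q(s):=1-\sum_{k=0}^\infty p_k(1-s)^k,\qquad s\in[0,1].
\]
It takes values in $[0,1]$, is nondecreasing and concave, and vanishes at $0$. Part (ii) of the next lemma is standard (see \cite[Theorem 8.1.6]{BGT} and \cite[Lemma 3.1]{HJRS}), but we include a proof.

\begin{lemma}\label{lem-Q}
{\rm(i)} $Q(s)<s$ for all $s\in(0,1]$.\quad {\rm(ii)} $\lim_{s\downarrow0}(s-Q(s))/s^\alpha=\lambda$.
\end{lemma}
\textbf{Proof:} (i) Average the inequality $1-(1-s)^k\le ks$ against $\{p_k\}$. It is strict for $k\ge2$, and $p_k>0$ for some $k\ge2$.

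(ii) Write $s=1-e^{-t}$, so that $s\sim t$ as $t\downarrow0$. By $\E(L)=1$ and Fubini's theorem,
\[
s-Q(s)=\E\big(e^{-tL}-1+tL\big)+O(t^2)=\int_0^\infty(1-e^{-z})\,\P(L>z/t)\,\mathrm dz+O(t^2).
\]
By \eqref{offspring}, $t^{-\alpha}\P(L>z/t)$ is at most a constant times $z^{-\alpha}$ and tends to $\kappa z^{-\alpha}$. Since $1<\alpha<2$, dominated convergence and an integration by parts give
\[
\lim_{s\downarrow0}\frac{s-Q(s)}{s^\alpha}=\kappa\int_0^\infty(1-e^{-z})z^{-\alpha}\,\mathrm dz=\frac{\kappa\Gamma(2-\alpha)}{\alpha-1}.
\]
\hfill$\Box$

\subsection{A one-step inequality for $v(x)$}

Let $v(x):=\P(M\ge x)$ for $x\in\R$. This function is nonincreasing and equals $1$ on $(-\infty,0]$. For a Borel function $f:\R\to[0,1]$, define
\[
Df(x):=f(x)-\E\big(Q(f(x-Y))\big),\qquad x\in\R .
\]
The operator $D$ commutes with translations.

\begin{lemma}\label{lem-step}
For all $x\in\R$,
\begin{equation}\label{step}
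0\le Dv(x)\le\P(S\ge x).
\end{equation}
Moreover, $v(x)\to0$ as $x\to\infty$.
\end{lemma}
\textbf{Proof:} By the branching property,
\begin{equation}\label{recursion}
M=\max\{S,\,Y+M_1,\dots,Y+M_L\},
\end{equation}
where the $M_i$ are copies of $M$, and $(Y,S),L,M_1,M_2,\dots$ are independent. Given $(Y,S)$, the probability of $\{M\ge x\}$ is therefore $1$ if $S\ge x$, and $Q(v(x-Y))$ otherwise. Thus
\[
Dv(x)=\E\Big(1_{\{S\ge x\}}\big[1-Q(v(x-Y))\big]\Big),
\]
which gives \eqref{step}. Letting $x\to\infty$ in \eqref{step}, we find that $\ell:=\lim_{x\to\infty}v(x)$ satisfies $\ell=Q(\ell)$. By Lemma \ref{lem-Q}(i), $\ell=0$.
\hfill$\Box$

\subsection{A comparison principle}

\begin{lemma}\label{lem-comparison}
Let $f,h:\R\to[0,1]$ be Borel functions and let $R\in\R$. If $f\le h$ on $(-\infty,R]$ and $Df\le Dh$ on $(R,\infty)$, then $f\le h$ on $\R$.
\end{lemma}
\textbf{Proof:} Suppose that $\delta:=\sup_{\R}(f-h)>0$. As $Q$ is nondecreasing and concave with $Q(0)=0$, we have $Q(a)-Q(b)\le Q((a-b)^+)$ for $a,b\in[0,1]$. Hence, for $x>R$,
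\[
f(x)-h(x)\le\E\big(Q(f(x-Y))-Q(h(x-Y))\big)\le Q(\delta).
\]
For $x\le R$ we have $f(x)-h(x)\le0$. It follows that $\delta\le Q(\delta)$, contrary to Lemma \ref{lem-Q}(i).
\hfill$\Box$

\section{Proof of the main result}

For $c>0$, let $g_c(x):=\min\{1,cx^{-\gamma}\}$ if $x>0$, and $g_c(x):=1$ if $x\le0$.

\begin{lemma}\label{lem-barrier}
For every $c>0$,
\[
\lim_{x\to\infty}x^\rho Dg_c(x)=\lambda c\,\big(c^{\alpha-1}-c_*^{\alpha-1}\big).
\]
\end{lemma}
\textbf{Proof:} Write $g=g_c$ and take $x>2c^{1/\gamma}$, so that $g(z)=cz^{-\gamma}$ for all $z\ge x/2$. Since $\E(Y)=0$, we have $x^\rho Dg(x)=\E(H(x,Y))$, where
\[
H(x,y):=x^\rho\big[g(x)-yg'(x)-Q(g(x-y))\big].
\]

Suppose first that $y\le x/2$, and put $s:=g(x-y)=c(x-y)^{-\gamma}$. By Taylor's formula, $g(x)-yg'(x)=s-\frac12y^2g''(z)$ for some $z$ between $x$ and $x-y$. Using $\rho=\alpha\gamma=\gamma+2$, we obtain
\[
H(x,y)=c^\alpha\,\frac{s-Q(s)}{s^\alpha}\Big(\frac{x}{x-y}\Big)^{\rho}-\frac{c\gamma(\gamma+1)}2\,y^2\Big(\frac xz\Big)^{\rho}.
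\]
The ratios $x/(x-y)$ and $x/z$ lie in $(0,2]$, and $(s-Q(s))/s^\alpha$ is bounded on $(0,1]$ by Lemma \ref{lem-Q}(ii). Therefore $|H(x,y)|\le C(1+y^2)$, with $C$ independent of $x$ and $y$. The same formula and Lemma \ref{lem-Q}(ii) show that, for each fixed $y\in\R$,
\[
\lim_{x\to\infty}H(x,y)=\lambda c^\alpha-\frac{c\gamma(\gamma+1)}2\,y^2 .
\]

If instead $y>x/2$, then, because $g$ and $Q$ take values in $[0,1]$,
\[
|H(x,y)|\le x^\rho+c\gamma xy\le(2y)^\rho+2c\gamma y^2 .
\]

In both cases $|H(x,Y)|$ is at most a constant times $1+Y^2+S^\rho$, which is integrable by Lemma \ref{lem-moments}. By dominated convergence and \eqref{constants},
\[
\lim_{x\to\infty}x^\rho Dg(x)=\lambda c^\alpha-\frac{c\gamma(\gamma+1)\eta^2}{2\beta}=\lambda c\,\big(c^{\alpha-1}-c_*^{\alpha-1}\big).
\]
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm}:}

\textbf{Step 1}: The lower bound. Let $0<c<c_*$. By Lemma \ref{lem-barrier}, there is $R>0$ such that $Dg_c\le0$ on $(R,\infty)$. The function $h(x):=v(x-R)$ equals $1$ on $(-\infty,R]$, and $Dh\ge0$ by \eqref{step}. Lemma \ref{lem-comparison} gives $g_c\le h$, that is,
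\[
v(x)\ge g_c(x+R),\qquad x\in\R .
\]
Hence $\liminf_{x\to\infty}x^\gamma v(x)\ge c$.

\textbf{Step 2}: The upper bound. Let $c>c_*$. By Lemmas \ref{lem-barrier} and \ref{lem-moments}, there is $R>0$ such that $Dg_c(x)\ge\P(S\ge x)$ for all $x>R$. Since $v$ tends to $0$, we can choose $a>0$ with $v(a)\le g_c(R)$. Put $f(x):=v(x+a)$. Then $f\le1=g_c$ on $(-\infty,0]$, and $f\le v(a)\le g_c(R)\le g_c$ on $[0,R]$. For $x>R$, \eqref{step} yields
\[
Df(x)\le\P(S\ge x+a)\le\P(S\ge x)\le Dg_c(x).
\]
Lemma \ref{lem-comparison} gives $f\le g_c$, that is,
\[
v(x)\le g_c(x-a),\qquad x\in\R .
\]
Hence $\limsup_{x\to\infty}x^\gamma v(x)\le c$.

Letting $c\uparrow c_*$ in Step 1 and $c\downarrow c_*$ in Step 2 proves \eqref{main}.
\hfill$\Box$

\begin{remark}{\rm
Assumption \eqref{offspring} was used only in Lemma \ref{lem-Q}. If the offspring law has variance $\sigma^2\in(0,\infty)$ instead, that lemma holds with $\alpha=2$ and $\lambda=\sigma^2/2$, part (ii) being Taylor's formula. With $c_*$ defined by \eqref{constants}, the rest of the proof is unchanged. Thus $x^2\,\P(M\ge x)\to6\eta^2/(\beta\sigma^2)$ under \eqref{centered} and $\Pi_0((\xi_1^+)^4)<\infty$, which includes the Brownian case of \cite{SF79}.}
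\end{remark}

\end{document}
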